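\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\hypersetup{colorlinks=true,allcolors=red}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\tr}{tr}

\title[Relations that preserve endomorphism rings: a short proof]{A short proof of the Campagna--Dill theorem on algebraic relations that preserve endomorphism rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\renewcommand{\contentsname}{Capitvla}
\renewcommand{\refname}{\textsc{Bibliographia}}
\renewcommand{\abstractname}{Epitome}

\begin{abstract}
Campagna and Dill proved that an integral plane curve over $\overline{\mathbb{F}}_p$ is the graph of a power of Frobenius, or the transpose of such a graph, as soon as the two coordinates of almost every point are $j$-invariants of elliptic curves with isomorphic endomorphism rings. Their proof rests on the isogeny theorem over function fields. We give a short proof, valid for every prime $p$, that uses only a point count on plane curves, basic properties of isogenies, and the families of Legendre and Hesse.
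\end{abstract}

\maketitle
\tableofcontents

\section{\textsc{Introdvctio}}

Which plane curves can pass through many points with arithmetically special coordinates? In characteristic $0$, infinitely many such points already force the curve to be of a very particular shape. This was proved by Ihara, Serre, and Tate \cite{Lang65} for roots of unity, and by Andr\'e \cite{Andre} for $j$-invariants of elliptic curves with complex multiplication (CM).

Over the algebraic closure of a finite field almost every element is special in both senses, so the question has to be changed. Edixhoven and Richard \cite{ER} treated one variant of Andr\'e's theorem in positive characteristic under the generalised Riemann hypothesis. Campagna and Dill considered another, in which the two coordinates must have the \emph{same} endomorphism ring, and obtained the following result \cite[Theorem 1.1]{CD}. Throughout, $p$ is any prime, $F$ is an algebraic closure of $\mathbb{F}_p$, endomorphisms are taken over $F$, and ``almost all'' means ``all but finitely many''. For $x,y \in F$, we write $x \sim y$ if the elliptic curves with $j$-invariants $x$ and $y$ have isomorphic endomorphism rings.

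\begin{thm}[Campagna--Dill]\label{thm:main}
Let $X,Y$ be the coordinate functions on an integral closed curve $\mathcal{C} \subseteq \mathbb{A}^2_F$. If $x \sim y$ for almost all $(x,y) \in \mathcal{C}(F)$, then there is an integer $n \geq 0$ with $X = Y^{p^n}$ or $Y = X^{p^n}$.
\end{thm}

The purpose of this article is to give a simpler proof. The argument in \cite{CD}, which is the only earlier one we know of, has two stages. The first shows that the elliptic curves with $j$-invariants $X$ and $Y$ are geometrically isogenous. It uses theorems of Tate and Silverberg over finite fields, the Chebotarev density theorem, and the semisimplicity and isogeny theorems over function fields \cite[Chapitre XII]{MB}. The second reduces the isogeny to a power of Frobenius. It uses the description of inseparable isogenies in \cite{GP}, specialisation via N\'eron models, theorems of Deuring and Dirichlet, and a result from \cite{CDsupport} on isogenies between CM curves.

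Our proof uses none of these results. It starts from the fact that the endomorphism ring of an ordinary elliptic curve determines the finite field generated by its $j$-invariant. Counting points then shows that, up to Frobenius, $\mathcal{C}$ is the graph of a M\"obius transformation $\gamma$. The same reasoning applies with the Legendre or the Hesse parameter in place of the $j$-invariant, so $\gamma$ lifts to the corresponding covers of the $j$-line. Their ramification forces $\gamma$ to be the identity. The deepest input is Weil's bound for plane curves, of which only the leading term matters.

The first two ingredients are classical in substance. Proposition \ref{prop:count} is a form of the principle, going back to Kronecker and Bauer, that almost all primes can split completely only in a trivial extension. Proposition \ref{prop:field} belongs to Deuring's theory \cite{Deuring}; see Lenstra \cite{Lenstra} and Duke and T\'oth \cite{DT} for descriptions of the action of Frobenius on torsion points in terms of the endomorphism ring. We prove both propositions directly. Our contribution is to observe that, applied in levels $1$, $2$, and $3$, they suffice for Theorem \ref{thm:main}.

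The motivation for Theorem \ref{thm:main} was the modular support problem of \cite{CDsupport}. Let $H_D \in \mathbb{Z}[T]$ be the Hilbert class polynomial of the imaginary quadratic order of discriminant $D$. The following consequence is \cite[Theorem 1.2]{CD}.

\begin{thm}[Campagna--Dill]\label{thm:support}
Let $A$ and $B$ be non-constant regular functions on a smooth affine irreducible curve over $F$. Assume that, for almost all $D$, every zero of $H_D(A)$ is a zero of $H_D(B)$. Then $A = B^{p^n}$ or $B = A^{p^n}$ for some integer $n \geq 0$.
\end{thm}

Section \ref{sec:count} contains the point count, and Section \ref{sec:background} collects what we need about elliptic curves. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}. In Section \ref{sec:final}, we recall how Theorem \ref{thm:support} follows and apply our method to the analogous question for roots of unity.

\section{\textsc{Nvmeratio} -- functions whose values generate the same field}\label{sec:count}

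From now on we put $k = \mathbb{F}_{p^2} \subseteq F$. A non-constant function $U$ on an integral curve $\mathcal{D}_{/F}$ is \emph{separating} if the extension $F(\mathcal{D})/F(U)$ is separable. This holds if and only if $U$ is not a $p$-th power in $F(\mathcal{D})$ \cite[Proposition 3.10.2]{Stichtenoth}.

We use Weil's bound in the following form (see \cite{AP}): an absolutely irreducible polynomial in $\mathbb{F}_q[S,T]$ of total degree $\delta$ has at most $q+1+(\delta-1)(\delta-2)\sqrt{q}$ zeros in $\mathbb{F}_q^2$.

\begin{prop}\label{prop:count}
Let $U$ and $V$ be separating functions on an integral curve $\mathcal{D}_{/F}$ such that $k(U(P)) = k(V(P))$ for almost all $P \in \mathcal{D}(F)$. Then $V = g(U)$ for some $g \in \PGL_2(F)$.
\end{prop}

\begin{proof}
Let $f \in F[S,T]$ be irreducible with $f(U,V) = 0$, and put $d = \deg_T f = [F(U,V):F(U)]$. The rational map $(U,V)$ from $\mathcal{D}$ to the curve $f = 0$ has cofinite image, so $k(u) = k(v)$ for almost all zeros $(u,v)$ of $f$. Moreover, $f(U,T)$ is a separable polynomial because $U$ is separating. Hence there is a finite set $\Sigma \subseteq F$ such that, for all $u \in F \setminus \Sigma$, the polynomial $f(u,T)$ has $d$ distinct roots in $k(u)$. For every finite field $\mathbb{F}_q$ containing $k$ and the coefficients of $f$, we obtain
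\[
d\,(q - \#\Sigma) \leq \#\{(u,v) \in \mathbb{F}_q^2 : f(u,v) = 0\} \leq q + O(\sqrt{q}).
\]
Letting $q \to \infty$ gives $d = 1$, that is, $V \in F(U)$. By symmetry $F(U) = F(V)$, as claimed.
\end{proof}

\section{\textsc{Repetitio} -- isogenies and three families of elliptic curves}\label{sec:background}

Let $E_{/F}$ be an elliptic curve, let $q$ be a power of $p$, and let $\Fr_q \colon E \to E^{(q)}$ be the isogeny that raises coordinates to the $q$-th power. We need the following textbook facts.

\begin{enumerate}
\item[(E1)] Taking duals is additive on $\End(E)$ and preserves degrees, and $\tr\phi = \phi + \widehat{\phi}$ and $\deg\phi = \widehat{\phi}\phi$ are integers \cite[III.6.2]{Silverman}. If $\phi \notin \mathbb{Z}$, its minimal polynomial is therefore $T^2 - (\tr\phi)T + \deg\phi$. In particular, every ring isomorphism $\End(E) \to \End(E')$ preserves traces and degrees.
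\item[(E2)] The inseparable endomorphisms of $E$, together with $0$, form an ideal that meets $\mathbb{Z}$ in $p\mathbb{Z}$ \cite[III.5.6]{Silverman}.
\item[(E3)] A purely inseparable isogeny of degree $q$ with source $E$ is $\Fr_q$ followed by an isomorphism \cite[II.2.12]{Silverman}.
\item[(E4)] If $p \nmid N$, then an endomorphism that kills $E[N]$ lies in $N\End(E)$ \cite[III.4.11]{Silverman}.
\item[(E5)] Only finitely many $j$-invariants are supersingular. If $E$ is ordinary and defined over $\mathbb{F}_q$, then the dual of $\Fr_q \in \End(E)$ is separable \cite[V.3.1]{Silverman}, so that $p \nmid \tr \Fr_q$ by (E2).
\end{enumerate}
We also have $x \sim x^p$ for all $x \in F$, since applying an automorphism of $F$ to the coefficients of a curve and of its endomorphisms gives an isomorphism of endomorphism rings.

By a \emph{level} we mean an integer $N \in \{1,2,3\}$ different from $p$. To each level we attach a family of plane cubics $E_t$, with $j$-invariant $J_N(t)$:
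\begin{align*}
N&=1: & y^2 + xy &= x^3 - \frac{36x+1}{t-1728}, & J_1(t) &= t,\\
N&=2: & y^2 &= x(x-1)(x-t), & J_2(t) &= \frac{256\,(t^2-t+1)^3}{t^2(t-1)^2},\\
N&=3: & x^3+y^3+z^3 &= txyz, & J_3(t) &= \frac{t^3(t^3+216)^3}{(t^3-27)^3}.
\end{align*}
We call $t \in F$ \emph{admissible} if, respectively, $t \notin \{0,1728\}$, $t \notin \{0,1\}$, or $t^3 \neq 27$. Then $E_t$ is an elliptic curve, whose origin $O$ is the point at infinity for $N = 1,2$ and $(1:-1:0)$ for $N = 3$. For the first family and for the second, which is Legendre's, see \cite[III.1.4 and III.1.7]{Silverman}. For the third, which is Hesse's, see \cite{AD,FJ}.\footnote{To check the formula for $J_3$ in any characteristic other than $3$, put $a_1 = t+6$, $a_3 = t^2+3t+9$, and $w = 3x+3y+tz$. The functions $\xi = -a_3(x+y+z)/w$ and $\eta = a_3(tx+3y+3z)/w$ transform $E_t$ into $\eta^2 + a_1\xi\eta + a_3\eta = \xi^3$, for which $c_4 = t(t^3+216)$ and $\Delta = (t^3-27)^3$.} Each $J_N$ has a pole of order $N$ at $t = \infty$, so it is not a $p$-th power and defines a separable map $\mathbb{P}^1 \to \mathbb{P}^1$.

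\begin{lem}\label{lem:marking}
For each level $N$ there is a set $M \subseteq \mathbb{P}^2(k)$ such that, for all admissible $s$ and $t$:
\begin{enumerate}
\item $M$ is contained in $E_t$ and generates $E_t[N]$;
\item if an isomorphism of elliptic curves $E_s \to E_t$ fixes every point of $M$, then $s = t$.
\end{enumerate}
\end{lem}

\begin{proof}
For $N = 1$, take $M = \{O\}$ and note that $t = j(E_t)$.

For $N = 2$, take $M = \{(0,0),(1,0)\}$. An isomorphism as in (2) acts on the $x$-coordinate by an affine map that fixes $0$ and $1$, hence trivially. It sends the third point of order $2$, namely $(s,0)$, to $(t,0)$, so $s = t$.

For $N = 3$, let $M$ consist of the points $(1:-\zeta:0)$ with $\zeta^3 = 1$ and their cyclic permutations. They are defined over $k$ because $3 \mid p^2-1$. These are the nine flexes of $E_t$, so $M = E_t[3]$. Both $E_s$ and $E_t$ are embedded by the complete linear system $|3O|$, so an isomorphism as in (2) extends to an automorphism of $\mathbb{P}^2$. This automorphism fixes three points on each coordinate line and is therefore the identity. Hence $s = t$.
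\end{proof}

\section{\textsc{Probatio} -- proof of Theorem \ref{thm:main}}\label{sec:proof}

We first show that, in each family, the endomorphism ring determines the field generated by the parameter.

\begin{prop}\label{prop:field}
Fix a level $N$, and let $u,v \in F$ be admissible. If $E_u$ and $E_v$ are ordinary and $\End(E_u) \simeq \End(E_v)$, then $k(u) = k(v)$.
\end{prop}

\begin{proof}
Write $k(u) = \mathbb{F}_q$. By symmetry, it suffices to prove that $v^q = v$. The endomorphism $\pi = \Fr_q$ of $E_u$ has degree $q$ and, by (E5), trace prime to $p$. It fixes the set $M$ of Lemma \ref{lem:marking} pointwise, so $\pi \equiv 1 \pmod{N}$ by (E4).

Let $\rho \in \End(E_v)$ be the image of $\pi$ under a ring isomorphism. By (E1), both $\rho$ and $\widehat{\rho}$ have degree $q$ and are congruent to $1$ modulo $N$, and their sum is an integer prime to $p$. By (E2) one of them is separable, and after exchanging them if necessary we may assume that $\widehat{\rho}$ is. As $[p]$ is inseparable, $\widehat{\rho}\rho = [q]$ has inseparable degree at least $q$. Thus $\rho$ is purely inseparable, and (E3) gives $\rho = \iota \circ \Fr_q$ for an isomorphism
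\[
\iota \colon E_{v^q} = E_v^{(q)} \longrightarrow E_v.
\]
Both $\rho$ and $\Fr_q$ fix $M$ pointwise, hence so does $\iota$. Lemma \ref{lem:marking} yields $v^q = v$.
\end{proof}

The remaining ingredient is a property of two explicit rational functions.

\begin{lem}\label{lem:rigid}
Let $\gamma \in \PGL_2(F)$. Suppose that for every level $N$ there is $g_N \in \PGL_2(F)$ with $\gamma \circ J_N = J_N \circ g_N$. Then $\gamma$ is the identity.
\end{lem}

\begin{proof}
For every $x \in \mathbb{P}^1(F)$, the map $g_N$ sends the fibre of $J_N$ over $x$ bijectively onto the fibre over $\gamma(x)$, preserving multiplicities.

Suppose that $p \geq 5$. The fibre of $J_2$ has two points over $0$, three points over each of $1728$ and $\infty$, and six points elsewhere \cite[III.1.7]{Silverman}. So $\gamma$ fixes $0$ and permutes $\{1728,\infty\}$. The function
\[
J_3(t) - 1728 = \frac{(t^6 - 540t^3 - 5832)^2}{(t^3-27)^3},
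\]
written here in lowest terms, has a triple pole but only zeros of even order. Thus $\gamma(\infty) \neq 1728$. Therefore $\gamma$ fixes the three distinct points $0$, $1728$, and $\infty$, and it is the identity.

If $p = 2$, put $N = 3$ and $s = 1/t$. If $p = 3$, put $N = 2$ and $s = 1/(t+1)$. In both cases $r = N+1$ is a power of $p$, and the formula for $J_N$ reduces to
\[
J_N = (s^r - s)^{-N}.
\]
In the coordinate $s$, the fibre over $0$ is $\{\infty\}$, the fibre over $\infty$ is $\mathbb{F}_r$, and every other fibre has $rN$ points. So $g_N$ fixes $\infty$ and permutes $\mathbb{F}_r$, which means that it is given by $s \mapsto as+b$ with $a \in \mathbb{F}_r^{\ast}$ and $b \in \mathbb{F}_r$. Then $\gamma \circ J_N = J_N \circ g_N = a^{-N}J_N = J_N$, and $\gamma$ is again the identity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Neither $X$ nor $Y$ is constant. Otherwise $\mathcal{C}$ would be a vertical or horizontal line, and almost all elements of $F$ would be equivalent to one another under $\sim$. By (E5) and Proposition \ref{prop:field} with $N = 1$, almost all of them would lie in a single finite field, which is absurd.

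We can therefore write $X = X_0^{p^a}$ and $Y = Y_0^{p^b}$ with $a,b \geq 0$ and with $X_0,Y_0 \in F(\mathcal{C})$ separating. Since $x \sim x^p$ for all $x \in F$, we have $X_0(P) \sim Y_0(P)$ for almost all $P \in \mathcal{C}(F)$. It suffices to prove that $X_0 = Y_0$.

Let $N$ be a level. In an algebraic closure of $F(\mathcal{C})$, choose $U_N$ and $V_N$ with
\[
J_N(U_N) = X_0, \qquad J_N(V_N) = Y_0,
\]
and let $\mathcal{D} \to \mathcal{C}$ be the normalisation of $\mathcal{C}$ in $F(\mathcal{C})(U_N,V_N)$. As $J_N$ is separable, $F(\mathcal{D})$ is separable over $F(\mathcal{C})$, hence over $F(X_0) \subseteq F(U_N)$ and over $F(Y_0) \subseteq F(V_N)$. So $U_N$ and $V_N$ are separating functions on $\mathcal{D}$. For almost all $P \in \mathcal{D}(F)$, the values $U_N(P)$ and $V_N(P)$ are admissible parameters of ordinary elliptic curves with isomorphic endomorphism rings. By Proposition \ref{prop:field}, they generate the same field over $k$. Proposition \ref{prop:count} now gives $g_N \in \PGL_2(F)$ with $V_N = g_N(U_N)$.

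Put $\gamma = g_1$, so that $Y_0 = \gamma(X_0)$. For every level $N$ we get
\[
\gamma(J_N(U_N)) = \gamma(X_0) = Y_0 = J_N(g_N(U_N)).
\]
Since $U_N$ is transcendental over $F$, this says that $\gamma \circ J_N = J_N \circ g_N$. By Lemma \ref{lem:rigid}, $\gamma$ is the identity, and so $X_0 = Y_0$.
\end{proof}

\section{\textsc{Peroratio}}\label{sec:final}

For completeness, we recall the deduction of Theorem \ref{thm:support} given in \cite[Section 5]{CD}. Here, and only here, we need Deuring's reduction and lifting theorems \cite[Chapter 13, Theorems 12 and 14]{Lang87}, in the following form: every ordinary $j$-invariant $x \in F$ is a root of some $H_D$, and for any such $D$ all roots $y \in F$ of $H_D$ satisfy $y \sim x$.

\begin{proof}[Proof of Theorem \ref{thm:support}]
At almost all points $P$ of the curve, $A(P)$ is ordinary and is not a root of any of the finitely many $H_D$ excluded in the hypothesis. For such a point, choose $D$ with $H_D(A(P)) = 0$. Then $H_D(B(P)) = 0$, and hence $A(P) \sim B(P)$. The image of the map $(A,B)$ is cofinite in its Zariski closure in $\mathbb{A}^2_F$, so Theorem \ref{thm:main} applies to this closure.
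\end{proof}

Our method also gives the multiplicative analogue of Theorem \ref{thm:main}. In \cite[Section 2]{CD}, this is derived from work of Scanlon and Voloch that uses difference fields.

\begin{prop}
Let $\mathcal{C} \subseteq \mathbb{A}^2_F$ be an integral closed curve, almost all of whose $F$-points have non-zero coordinates of equal multiplicative order. Then $X = Y^{\pm p^n}$ or $Y = X^{\pm p^n}$ for some integer $n \geq 0$.
\end{prop}

\begin{proof}
Only finitely many elements have a given order, so $X$ and $Y$ are non-constant. Define $X_0$ and $Y_0$ as in the proof of Theorem \ref{thm:main}. Their values have equal orders at almost all points. If $N$ is a level and $\mathbb{F}_q \supseteq k$, then $N \mid q-1$, and $u \in F^{\ast}$ lies in $\mathbb{F}_q$ exactly when the order of $u^N$ divides $(q-1)/N$. So the order of $u^N$ determines $k(u)$.

We now repeat the proof of Theorem \ref{thm:main}, with this fact in place of Proposition \ref{prop:field} and with $t^N$ in place of $J_N(t)$. We find $\gamma, g_N \in \PGL_2(F)$ with $Y_0 = \gamma(X_0)$ and $\gamma(t^N) = g_N(t)^N$. Taking a level $N > 1$ shows that $\gamma$ permutes the branch points $0$ and $\infty$ of $t \mapsto t^N$. Hence $Y_0 = cX_0^{\pm 1}$ with $c \in F^{\ast}$. For every sufficiently large prime $\ell$, there is a point at which both $X_0$ and $Y_0$ take values of order $\ell$, so $c^{\ell} = 1$. It follows that $c = 1$.
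\end{proof}

\begin{thebibliography}{99}

\bibitem{Andre} Y. Andr\'e, \emph{Finitude des couples d'invariants modulaires singuliers sur une courbe alg\'ebrique plane non modulaire}, J. Reine Angew. Math. \textbf{505} (1998), 203--208.

\bibitem{AD} M. Artebani and I. Dolgachev, \emph{The Hesse pencil of plane cubic curves}, Enseign. Math. (2) \textbf{55} (2009), 235--273.

\bibitem{AP} Y. Aubry and M. Perret, \emph{A Weil theorem for singular curves}, in: Arithmetic, geometry and coding theory (Luminy, 1993), de Gruyter, Berlin, 1996, 1--7.

\bibitem{CD} F. Campagna and G. A. Dill, \emph{Algebraic relations over finite fields that preserve the endomorphism rings of CM $j$-invariants}, arXiv:2308.10976 (2023).

\bibitem{CDsupport} F. Campagna and G. A. Dill, \emph{Around the support problem for Hilbert class polynomials}, Comment. Math. Helv. \textbf{100} (2025), 421--462.

\bibitem{Deuring} M. Deuring, \emph{Die Typen der Multiplikatorenringe elliptischer Funktionenk\"orper}, Abh. Math. Sem. Hansischen Univ. \textbf{14} (1941), 197--272.

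\bibitem{DT} W. Duke and \'A. T\'oth, \emph{The splitting of primes in division fields of elliptic curves}, Experiment. Math. \textbf{11} (2002), 555--565.

\bibitem{ER} B. Edixhoven and R. Richard, \emph{A mod $p$ variant of the Andr\'e--Oort conjecture}, Rend. Circ. Mat. Palermo (2), doi:10.1007/s12215-018-00392-y.

\bibitem{FJ} R. R. Farashahi and M. Joye, \emph{Efficient arithmetic on Hessian curves}, in: Public Key Cryptography -- PKC 2010, Lecture Notes in Comput. Sci. 6056, Springer, 2010, 243--260.

\bibitem{GP} R. Griffon and F. Pazuki, \emph{Isogenies of elliptic curves over function fields}, arXiv:2005.02920 (2020).

\bibitem{Lang65} S. Lang, \emph{Division points on curves}, Ann. Mat. Pura Appl. (4) \textbf{70} (1965), 229--234.

\bibitem{Lang87} S. Lang, \emph{Elliptic functions}, 2nd ed., Graduate Texts in Mathematics 112, Springer, 1987.

\bibitem{Lenstra} H. W. Lenstra, Jr., \emph{Complex multiplication structure of elliptic curves}, J. Number Theory \textbf{56} (1996), 227--241.

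\bibitem{MB} L. Moret-Bailly, \emph{Pinceaux de vari\'et\'es ab\'eliennes}, Ast\'erisque \textbf{129} (1985).

\bibitem{Silverman} J. H. Silverman, \emph{The arithmetic of elliptic curves}, 2nd ed., Graduate Texts in Mathematics 106, Springer, 2009.

\bibitem{Stichtenoth} H. Stichtenoth, \emph{Algebraic function fields and codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

\end{thebibliography}

\end{document}
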